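# One Schedule for Every Rule and Every Window in Symmetric Matching Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boehmer, Brill and Schmidt-Kraepelin proved that, in symmetric matching elections, PAV is computable in time $O((kn)^3)$ and sequential PAV satisfies extended justified representation. We construct a single infinite sequence of matchings in which every block of consecutive matchings, of every length, is core stable and optimal under every Thiele rule. Every block is also an outcome of every sequential Thiele rule, of sequential Phragmén, and of Rule X. After $O(n^3)$ preprocessing, any term of the sequence is computed in $O(n)$ operations. This answers their open question on tie-breaking for all three rules, and their question on sliding windows for symmetric elections. The result extends, in polynomial time, to all matroid elections. For this we give a new, algorithmic proof of the circular arc theorem of van den Heuvel and Thomassé.

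## 1. Introduction

### 1.1 Setting

An *election* has a set $N$ of $n$ agents and a finite set of candidates. Candidate $c$ is approved by $N_c\subseteq N$, and some $N_c$ is nonempty. A *committee* $W$ of size $k$ is a multiset of $k$ candidates. We write $h_a(W)$ for the number of its members approved by $a$.

A group $S\subseteq N$ has an *$\ell$-objection* to $W$ if some committee $T$ of size $\ell\ge1$ satisfies $h_a(T)>h_a(W)$ for all $a\in S$. The committee $W$ is *core stable* if every group with an $\ell$-objection has $|S|<\ell n/k$. Core stability implies extended justified representation (EJR).

We use the rules of [1]. A committee *wins* under a rule if it results from some way of breaking ties.

* **$w$-Thiele.** Given $1=w_1\ge w_2\ge\dots\ge0$, maximize $\mathrm{sc}_w(W)=\sum_a\sum_{i\le h_a(W)}w_i$. PAV is the case $w_i=1/i$.
* **Seq-$w$-Thiele.** Repeatedly add a candidate that increases $\mathrm{sc}_w$ the most.
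* **Seq-Phragmén.** Agents start with no money and earn it at unit speed. As soon as the approvers of some candidate jointly own 1, such a candidate is added and their budgets are reset to zero.
* **Rule X (equal shares).** Each agent starts with budget $\beta_a=k/n$. Candidate $c$ is *$\alpha$-affordable* if $\sum_{a\in N_c}\min(\beta_a,\alpha)\ge1$. Repeatedly add a candidate that is $\alpha$-affordable for the least $\alpha$, and charge each approver $\min(\beta_a,\alpha)$. When nothing is affordable, fill the remaining seats arbitrarily. Our results also hold if these seats must be filled by seq-Phragmén, started from the leftover budgets.

In a *matching election*, each agent approves a set of other agents, and approves a matching if she approves her partner in it. The candidates are the Pareto optimal matchings in which each pair contains an agent who approves her partner. The election is *symmetric* if approvals are mutual. It is *bipartite* if all approvals go between the two sides of a partition of $N$.

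Call $S\subseteq N$ *satisfiable* if $S\subseteq N_c$ for some $c$. A *matroid election* is an election whose satisfiable sets are the independent sets of a matroid. In a symmetric matching election, the candidates are the maximum matchings of the approval graph [1]. It is therefore a matroid election, for the matching matroid of that graph. Bipartite elections in which only one side has approvals are also matroid elections, for a transversal matroid. Standard facts on matroids and matchings can be found in [2].

### 1.2 Previous results

For symmetric matching elections, Boehmer, Brill and Schmidt-Kraepelin [1] proved the following. Numbering refers to the arXiv version.

1. For given $w$ and $k$, a $w$-Thiele committee can be computed in time $O((kn)^3)$ (Corollary 1).
2. Seq-$w$-Thiele satisfies EJR if $w$ is strictly decreasing (Theorem 5).
3. Under bad tie-breaking, seq-$w$-Thiele and Rule X violate core stability, and seq-Phragmén violates EJR (Propositions 1 and 2).

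They left open whether each of these three rules always has *at least one* winning committee with the respective property (Section 5). They also asked for sequences of matchings that are proportional on *every sliding window* (Section 7).

For one fixed $k$, much is known. PAV is core stable when candidates may be repeated [3], and the core is now known to be nonempty even when they may not [4]. The theory of decreasing minimization [5] gives, in polynomial time, an integral polymatroid base that optimizes all symmetric separable concave objectives at once. These results do not relate committees of different sizes.

For sequences, the known guarantees concern prefixes.

* EJR can be achieved on all prefixes [3].
* For any matroid and any rational $x$ in its polytope, Mendoza-Cadena, Merino, Nielsen and Schewior [6] prove that some schedule serves each element $a$ either $\lfloor kx_a\rfloor$ or $\lceil kx_a\rceil$ times in the *first* $k$ rounds, for all $k$.
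* Arndt, Moseley and Pruhs [7] achieve prefix error at most 33 in polynomial time.

Optimal prefixes do not give proportional windows. In the star with three leaves, match the centre to leaves $1,2,3,3,2,1$ in turn. Every prefix is optimal for every Thiele rule. Yet the window $2,3,3,2$ has length $n=4$ and ignores leaf 1, so it violates EJR. This sequence is not an execution of seq-Phragmén either.

### 1.3 New results

A *window* of length $k$ in a sequence $(c_t)_{t\in\mathbb Z}$ is a committee $\{c_{s+1},\dots,c_{s+k}\}$. The *egalitarian vector* $x$ of a matroid is the leximin-optimal point of its base polytope [8]. For matchings, it is the egalitarian solution of [9].

**Theorem 1.** Every matroid election has a periodic sequence of candidates such that every window $W$, of every length $k\ge1$, has all of the following properties.

* **(a)** $\lfloor kx_a\rfloor\le h_a(W)\le\lceil kx_a\rceil$ for every agent $a$.
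* **(b)** $W$ wins under $w$-Thiele for every $w$.
* **(c)** $W$ is core stable. In fact, every group with an $\ell$-objection has size at most $\ell n/(k+1)$.
* **(d)** In its given order, $W$ is an execution of seq-$w$-Thiele for every $w$, of seq-Phragmén, and of Rule X.

Given an independence oracle, the approver set of any term can be computed in polynomial time.

**Theorem 2.** In a symmetric matching election, after $O(n^3)$ arithmetic operations of preprocessing, any term of such a sequence can be output in $O(n)$ operations. For any $k$, a committee of size $k$ satisfying (a)–(c) can be output in $O(n^2)$ further operations, as a list of at most $n$ matchings with multiplicities.

So the running time $O((kn)^3)$ drops to $O(n^3)$, or to $O(n^3+kn)$ if all $k$ matchings are written out. The tie-breaking question has a positive answer for all three rules, with one common committee. For seq-Phragmén we obtain core stability where only EJR was asked for. By item 3 above, a suitable tie-breaking is necessary.

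Part (b) also implies that every window maximizes $\min_a h_a$ (use weights $1,\dots,1,0,\dots$). For transversal matroids, this settles the binary-valuation case of the anytime-optimality question in [10].

Matroids are exactly the right generality for (b).

**Theorem 3.** An election is a matroid election if and only if, for every $S\subseteq N$ and every $k$, its restriction to the agents in $S$ has a committee of size $k$ that wins under all Thiele rules.

Without symmetry, a constant-factor version of (c) survives.

**Theorem 4.** Every matching election has a sequence of candidates, with terms computable in polynomial time, such that in every window of length $k\ge2$, every group with an $\ell$-objection has size at most $3\ell n/(k-1)$. For bipartite elections the bound improves to $2\ell n/(k+1)$.

## 2. Placing a matroid on a circle

An *arc* in $\mathbb Z_D$ is a set of cyclically consecutive residues, possibly empty or all of $\mathbb Z_D$.

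**Theorem 5.** Let $M$ be a matroid with rank function $r$ on an $n$-element set $E$. Let $D\ge1$ be an integer, and let $\omega:E\to\mathbb Z_{\ge0}$ satisfy $\omega(S)\le D\,r(S)$ for all $S\subseteq E$. Then there are independent sets $I_\theta$, $\theta\in\mathbb Z_D$, such that $\{\theta:e\in I_\theta\}$ is an arc of size $\omega(e)$ for every $e$. They can be found with $O(n^3D)$ independence queries, in time polynomial in $n$ and $D$.

The existence statement is due to van den Heuvel and Thomassé [11]. Their proof uses an extremal configuration and an infinite sequence of moves, and gives no polynomial bound. To my knowledge the algorithm is new. It is an ascending process in the spirit of Kelso and Crawford [12], analysed by a gap argument as in push–relabel algorithms.

*Proof.* Fix a linear order on $E$. For $y\in\mathbb Z^E$, let $G(y)$ be the greedy base obtained by scanning $E$ in order of decreasing $y$, with ties broken by the fixed order. Thus $e\in G(y)$ if and only if $e$ is not spanned by the elements scanned before it. Raising other coordinates can only enlarge that set of elements. Hence

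$$y\le y',\quad y_e=y'_e,\quad e\in G(y')\qquad\Longrightarrow\qquad e\in G(y).\tag{1}$$

Given labels $\pi\in\mathbb Z_{\ge0}^E$ and $\theta\in\mathbb Z$, define

$$G_\theta=G\Big(\big(\lfloor(\pi_e+\theta)/D\rfloor\big)_{e\in E}\Big).$$

Adding $D$ to $\theta$ adds 1 to all weights, so $G_\theta$ depends only on $\theta \bmod D$. Let $C_e=\{\theta\in\mathbb Z_D:e\in G_\theta\}$. We make two observations.

* *Each $C_e$ is an arc.* By (1), we can have $e\in G_\theta\setminus G_{\theta-1}$ only if $\theta\equiv-\pi_e\pmod D$. So $e$ enters at most once per period.
* *Raising $\pi_e$ by 1 increases $|C_e|$ by at most 1, and increases no other $|C_f|$.* Only one of the $D$ weight vectors changes, and only in coordinate $e$. Now apply (1).

The algorithm is as follows.

> Start with $\pi=0$. While some $e$ has $|C_e|<\omega(e)$, raise $\pi_e$ by 1.

By the second observation, at all times

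$$\pi_f>0\quad\Longrightarrow\quad|C_f|\le\omega(f).\tag{2}$$

We claim that no label exceeds $nD$. Otherwise, at some moment an element $e$ has $|C_e|<\omega(e)$ and $\pi_e=nD$. Sort the number 0 together with all labels that are at most $\pi_e$. This list has at most $n$ gaps, so two consecutive values $u<v$ satisfy $v-u\ge D$.

Let $S=\{f:\pi_f\ge v\}$. It contains $e$, and all its labels are positive. For every $\theta$, all of $S$ is scanned before the rest of $E$, so $|G_\theta\cap S|=r(S)$. By (2) and the choice of $e$,

$$D\,r(S)=\sum_{f\in S}|C_f|<\omega(S),$$

a contradiction.

So the algorithm stops after at most $n^2D$ steps. Each step recomputes one greedy base, using $n$ queries. At the end $|C_e|\ge\omega(e)$ for all $e$. Shorten each arc to size $\omega(e)$, and let $I_\theta\subseteq G_\theta$ consist of the elements whose arc contains $\theta$. ∎

The two main applications in [11] are circular arboricity and cyclic orderings of matroids with coprime size and rank. Both need only $D\le n$, so both become polynomial-time constructions.

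## 3. A balanced schedule

Let $M$ be the matroid of the election and $r$ its rank function. We recall the construction of the egalitarian vector [8].

Put $F_0=\emptyset$. While $F_{j-1}\ne N$, choose a nonempty $E_j\subseteq N\setminus F_{j-1}$ minimizing $p_j/q_j$, where

$$p_j=r(F_{j-1}\cup E_j)-r(F_{j-1}),\qquad q_j=|E_j|,$$

and put $F_j=F_{j-1}\cup E_j$. Then $x_a=p_j/q_j$ for $a\in E_j$. This takes polynomial time by submodular function minimization.

The ratios $p_j/q_j$ are nondecreasing, because $E_j\cup E_{j+1}$ was eligible at step $j$. Hence each set $N_{\le\lambda}=\{a:x_a\le\lambda\}$ is one of the $F_j$, and

$$\sum_{a\in N_{\le\lambda}}x_a=r(N_{\le\lambda}).\tag{3}$$

For a sequence of bases $(B_t)_{t\in\mathbb Z}$, write $h_a[s,t]=|\{i:s\le i\le t,\ a\in B_i\}|$. Call the sequence *balanced* if:

* **(B1)** $\lfloor kx_a\rfloor\le h_a[s+1,s+k]\le\lceil kx_a\rceil$ for all $a$, all $s$ and all $k\ge1$;
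* **(B2)** $|B_t\cap N_{\le\lambda}|=r(N_{\le\lambda})$ for all $t$ and $\lambda$.

The next lemma is the classical balance property of mechanical words [13].

**Lemma 6.** Let $C\subseteq\mathbb Z_q$ be an arc of size $p$. Among any $k$ consecutive integers $t$, the number with $tp\bmod q\in C$ is $\lfloor kp/q\rfloor$ or $\lceil kp/q\rceil$.

*Proof.* Write $C=\{\varphi,\dots,\varphi+p-1\}$. Since $0\le p\le q$, the indicator of $tp\bmod q\in C$ equals

$$\left\lfloor\frac{tp-\varphi}{q}\right\rfloor-\left\lfloor\frac{(t-1)p-\varphi}{q}\right\rfloor.$$

The sum over $k$ consecutive values of $t$ telescopes to $\lfloor z+kp/q\rfloor-\lfloor z\rfloor$ for some real $z$. ∎

**Proposition 7.** Every matroid has a periodic balanced sequence whose terms are computable in polynomial time.

*Proof.* Let $r_j$ be the rank function of the minor $M_j=(M|F_j)/F_{j-1}$ on $E_j$. By the choice of $E_j$, we have $p_j|S|\le q_j\,r_j(S)$ for all $S\subseteq E_j$. Apply Theorem 5 to $M_j$ with $D=q_j\le n$ and $\omega\equiv p_j$. The resulting $q_j$ independent sets $I^j_\theta$ have total size $p_jq_j$, and $M_j$ has rank $p_j$. So they are all bases of $M_j$. Define

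$$B_t=\bigcup_j I^j_{\,tp_j\bmod q_j}.$$

A union of bases of $M_1,\dots,M_j$ is a base of $M|F_j$. So $B_t$ is a base of $M$ and (B2) holds. Lemma 6 gives (B1). Any common multiple of the $q_j$ is a period. ∎

## 4. Proof of Theorem 1

Take any periodic balanced sequence. Choose one candidate for each base, and let $c_t$ be the one with approver set $B_t$. Part (a) is (B1). Balance is invariant under shifts, so it suffices to treat $W=\{c_1,\dots,c_k\}$.

### Part (b)

For an integer $j\ge1$, let $\Phi_j(T)=\sum_a\min(h_a(T),j)$ and $L=N_{\le j/k}$. Every committee $T$ of size $k$ satisfies

$$\Phi_j(T)\le\sum_{a\in L}h_a(T)+j\,|N\setminus L|\le k\,r(L)+j\,|N\setminus L|.$$

For $T=W$, the first inequality is tight, because (B1) gives $h_a(W)\le j$ on $L$ and $h_a(W)\ge j$ outside $L$. The second is tight by (B2). So $W$ maximizes every $\Phi_j$. On committees of size $k$,

$$\mathrm{sc}_w=\sum_{j=1}^{k-1}(w_j-w_{j+1})\Phi_j+w_k\Phi_k,$$

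and all coefficients are nonnegative. Hence $W$ maximizes $\mathrm{sc}_w$.

### Part (c)

This follows from PAV-optimality by the standard exchange argument (see [3]). Let $c$ be any candidate, and let $W^+$ be $W$ with a copy of $c$ added. Deleting a member $d$ from $W^+$ lowers the PAV score by $\sum_{a\in N_d}1/h_a(W^+)$. These $k+1$ losses sum to at most $n$. By (b), deleting $c$ causes the smallest loss. Therefore every independent set $I$ satisfies

$$\sum_{a\in I}\frac1{h_a(W)+1}\le\frac n{k+1}.\tag{4}$$

If $S$ has an $\ell$-objection $T$, summing (4) over the members of $T$ gives

$$|S|\le\sum_{a\in S}\frac{h_a(T)}{h_a(W)+1}\le\frac{\ell n}{k+1}.\tag{5}$$

### Part (d)

Call $(a,b)$ an *exchange pair at time $t$* if $a\notin B_t$, $b\in B_t$, and $B_t-b+a$ is a base. The following lemma uses balance on all windows, not only on prefixes.

**Lemma 8.** If $(a,b)$ is an exchange pair at time $t$, then $h_a[s,t-1]\ge h_b[s,t-1]$ for every $s\le t$.

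*Proof.* If $x_a<x_b$, then by (B2) the base $B_t-b+a$ would contain more than $r(N_{\le x_a})$ elements of $N_{\le x_a}$. So $x_a\ge x_b$. With $m=t-s+1$, (B1) gives

$$h_a[s,t-1]=h_a[s,t]\ge\lfloor mx_a\rfloor\ge\lceil mx_b\rceil-1\ge h_b[s,t]-1=h_b[s,t-1].\qquad∎$$

A matroid base has maximum weight if and only if no single exchange increases its weight. This gives the following criterion.

> **(∗)** If $u\in\mathbb R_{\ge0}^N$ satisfies $u_a\le u_b$ for every exchange pair $(a,b)$ at time $t$, then $c_t$ maximizes $\sum_{i\in N_c}u_i$ over all candidates $c$.

Assume that a rule has chosen $c_1,\dots,c_{t-1}$. We show that it may choose $c_t$. Throughout, $(a,b)$ is an arbitrary exchange pair at time $t$.

**Seq-$w$-Thiele.** The gain from adding $c$ is $\sum_{i\in N_c}u_i$, where $u_i=w_{h_i[1,t-1]+1}$. Lemma 8 gives $u_a\le u_b$, so (∗) applies.

**Seq-Phragmén.** Let $0=\tau_0\le\tau_1\le\dots\le\tau_{t-1}$ be the purchase times so far. Let $\tau_t$ be the next time at which some candidate is affordable. Let $\sigma(i)$ be the last round $s\in[1,t-1]$ with $i\in B_s$, or 0 if there is none. At time $\tau_t$, agent $i$ owns $\tau_t-\tau_{\sigma(i)}$.

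We have $\sigma(a)\ge\sigma(b)$. This is trivial if $\sigma(b)=0$, and otherwise follows from Lemma 8 with $s=\sigma(b)$. So $a$ owns no more than $b$. By (∗), the approvers of $c_t$ own at least as much as those of any other candidate. Hence $c_t$ may be bought.

**Rule X.** Let $\alpha_s$ be the value of $\alpha$ used in round $s$, and put $\alpha_0=0$. Budgets only decrease, so a candidate that is $\alpha$-affordable in some round was $\alpha$-affordable in all earlier rounds. Thus the $\alpha_s$ are nondecreasing. Before round $t$, agent $i$ has budget $\beta_i=\max(0,k/n-P_i)$, where

$$P_i=\sum_{1\le s<t:\ i\in B_s}\alpha_s=\sum_{s=1}^{t-1}(\alpha_s-\alpha_{s-1})\,h_i[s,t-1].\tag{6}$$

Lemma 8 gives $P_a\ge P_b$, so $\beta_a\le\beta_b$. If some candidate is affordable, apply (∗) with $u_i=\min(\beta_i,\alpha_t)$. This shows that $c_t$ is $\alpha_t$-affordable, so it may be chosen. If no candidate is affordable, fill the remaining seats with $c_t,\dots,c_k$.

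**Rule X completed by seq-Phragmén.** Suppose Rule X stopped after round $m$, and let $t>m$. Measure time from the start of the second phase. At time $\tau_t$, agent $i$ owns $\tau_t-\tau_{\sigma(i)}$ if $\sigma(i)>m$. Otherwise she owns $\tau_t$ plus her leftover budget. As before, $\sigma(a)\ge\sigma(b)$.

If $\sigma(a)>m$, it follows directly that $a$ owns no more than $b$. Otherwise neither agent has been served after round $m$, and Lemma 8 gives $h_a[s,m]\ge h_b[s,m]$ for all $s\le m$. By (6) for round $m+1$, the leftover of $a$ is at most that of $b$. In both cases (∗) applies.

Together with Proposition 7, this proves Theorem 1. ∎

## 5. Proof of Theorem 2

Section 4 applies to any periodic balanced sequence. For matchings we construct one directly, replacing Theorem 5 by a construction on a forest.

**Step 1: reduction to a bipartite graph.** We use the reduction of [1, Lemma 2]. Let $G$ be the approval graph. Let $Y$ be the set of vertices missed by some maximum matching, $X$ the set of their neighbours outside $Y$, and $Z$ the remaining vertices.

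By the Gallai–Edmonds theorem, $G[Z]$ has a perfect matching, and so does $K-a$ for every component $K$ of $G[Y]$ and every $a\in K$. Moreover, a matching is maximum if and only if it consists of a perfect matching of $G[Z]$, a near-perfect matching of each component $K$, and edges matching $X$ into distinct components.

We compute this decomposition and one maximum matching in $O(n^3)$ time. We also store a perfect matching of $K-a$ for every $a\in Y$. Each needs one augmenting-path search, of cost $O(n^2)$.

Form a bipartite graph $H$ between $Y$ and a set $R$ of at most $n$ *slots*. The slots are the vertices of $X$, with their edges to $Y$, together with $|K|-1$ new slots for each component $K$, each adjacent to all of $K$.

Let $P$ be a matching of $H$ that covers $R$. In each component $K$, exactly one vertex $a_K$ is not matched to a new slot. Take the edges of $P$ at $X$, the stored matchings of the graphs $K-a_K$, and a fixed perfect matching of $G[Z]$. In $O(n)$ time, this gives a maximum matching of $G$ that covers $N\setminus Y$ and the same vertices of $Y$ as $P$. Conversely, the vertex set of every maximum matching arises in this way.

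**Step 2: the egalitarian flow.** We have $x_a=1$ outside $Y$. By Step 1 and the integrality of the bipartite matching polytope, the base polytope restricted to $Y$ consists of the degree vectors of the fractional matchings of $H$ that cover $R$.

Give each $a\in Y$ its own source, joined to $a$ by an arc of capacity 1. Direct $H$ towards $R$, and join each slot to a sink with capacity 1. The algorithm of Gallo, Grigoriadis and Tarjan [14] finds a maximum flow whose vector of source outflows is leximin-optimal, in $O(n^3)$ operations. (Parametric flow was used for egalitarian matchings in [15].) We obtain $f\ge0$ on the edges of $H$, with total 1 at each slot and total $x_a$ at each $a\in Y$.

Next we make the support of $f$ a forest without changing these totals. Insert the support edges one at a time. Whenever a cycle appears, alternately add and subtract the same amount along it until some edge has value zero. This costs $O(n)$ per edge and $O(n^3)$ in total.

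If a slot has support neighbours $a$ and $b$, then $x_a=x_b$. Otherwise, moving a little flow from the agent with larger value to the other would improve $x$ in the leximin order. So the forest splits into vertex-disjoint *levels*, one for each value of $x$ on $Y$.

In a level with $q$ agents and $p$ slots, that value is $p/q$. The function $qf$ has integer totals at all vertices of the level. By repeatedly removing leaves, we see that $qf$ is an integer on every edge of the level.

**Step 3: arcs.** Fix a level. We give each of its edges $e$ an arc of size $qf_e$ in $\mathbb Z_q$, using a tree version of McNaughton's wrap-around rule [16].

Root each tree and work downwards. At the root, lay the arcs of the incident edges end to end. At any other vertex, the arc of the parent edge is already placed. Lay the arcs of the child edges end to end, directly after it.

At a slot, the incident arcs have total size $q$, so they partition $\mathbb Z_q$. At an agent, they have total size $p\le q$, so they are disjoint and their union is an arc of size $p$. Hence, for every $\theta$, the edges whose arcs contain $\theta$ form a matching that covers all slots of the level.

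**Step 4: the sequence.** At time $t$, take in each level the matching for $\theta=tp\bmod q$. Their union covers $R$, and Step 1 turns it into a maximum matching of $G$. The forest has $O(n)$ edges, so this takes $O(n)$ operations.

The sequence is periodic. Lemma 6 gives (B1) on $Y$, and agents outside $Y$ are always matched. In each level exactly $p$ agents are matched, and $p$ is the sum of $x$ over the level. So (B2) follows from (3).

**Step 5: compact output.** Within a level, the matching used at time $t$ depends only on $t\bmod q$. Thus the matchings for $t=1,\dots,k$ can be rearranged into at most $q$ constant runs, whose lengths are found by integer division.

Do this in each level, and combine the levels position by position. The combined list has at most $1+\sum(q-1)\le n$ runs, where the sum is over levels. Each run gives a maximum matching of $G$ in $O(n)$ operations. No value $h_a$ has changed, so (a)–(c) still hold. ∎

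## 6. Beyond matroids

### Proof of Theorem 3

A restriction of a matroid is a matroid, so the forward direction follows from Theorem 1(b). (It is trivial if nobody in $S$ approves anything.)

Suppose the satisfiable sets do not form a matroid. By the local form of the augmentation axiom [2, Theorem 39.1], there are satisfiable sets $I,J$ with $I\setminus J=\{b\}$ and $J\setminus I=\{a,a'\}$ such that neither $I+a$ nor $I+a'$ is satisfiable.

Restrict the election to $S=I\cup J$, which is not satisfiable. Let

$$U=\{z\in S: S-z\text{ is satisfiable}\},\qquad k=|U|+1.$$

Then $b\in U$ and $a,a'\notin U$. In particular, $k\ge2$.

Take a candidate satisfying $S-z$ for each $z\in U$, and one satisfying $I=S\setminus\{a,a'\}$. Every agent of $S$ approves at least $k-1$ of these $k$ candidates. So, for the weight sequence consisting of $k-1$ ones followed by zeros, the optimal score is $(k-1)|S|$.

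A committee that is optimal for $w=(1,1,\dots)$ uses only candidates whose approvers in $S$ form a set $S-z$ with $z\in U$. Since $k>|U|$, some $z$ is omitted twice. The score of this committee for the first weight sequence is therefore below $(k-1)|S|$. No committee wins under both rules. ∎

### Proof of Theorem 4

Call $I\subseteq N$ independent if there is an injection $g:I\to N$ such that each $a\in I$ approves $g(a)$. This defines a transversal matroid. The approver set of every matching is independent, by taking $g$ to be the partner map.

Take a balanced sequence $(B_t)$ of this matroid, with injections $g_t$. By Section 4, its windows satisfy (4). Inequality (4) also holds trivially for the empty window.

The pairs $\{a,g_t(a)\}$ with $a\in B_t$ form a graph of maximum degree at most 2, which splits into three matchings. Every agent of $B_t$ approves at least one of them. Replace each by a candidate that keeps all its approvers, which takes polynomial time [1, Lemma 1]. List these triples in order of $t$.

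A window $W$ of length $k\ge2$ contains $m=\lfloor(k-2)/3\rfloor$ consecutive complete triples. By (4), every candidate $c$ satisfies

$$\sum_{a\in N_c}\frac1{h_a(W)+1}\le\frac n{m+1}\le\frac{3n}{k-1}.$$

The claim follows as in (5).

If the election is bipartite with sides $N_1,N_2$, take a balanced sequence for the restriction of the matroid to each side. Each base of such a restriction is satisfied by a single matching. Interleave the two sequences. A window of length $k$ contains $\lfloor k/2\rfloor$ consecutive terms of each. Adding (4) for the two sides gives

$$\sum_{a\in N_c}\frac1{h_a(W)+1}\le\frac{|N_1|+|N_2|}{\lfloor k/2\rfloor+1}\le\frac{2n}{k+1},$$

and the claim again follows as in (5). ∎

### Limits

Theorem 1(b) fails for bipartite matching elections, even for PAV alone. The four-agent example $a_1\to a_2\to a_3\leftrightarrow a_4$ from [1] has two candidates, approved by $\{a_1,a_3,a_4\}$ and by $\{a_2\}$. Optimality on windows of length 1 forces the first candidate in every round. Windows of length 4 are then not core stable, and hence not PAV-optimal.

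Theorem 1(c) fails for general elections, by a standard pinwheel scheduling example. Take six agents and three candidates with disjoint approver sets of sizes 3, 2 and 1. Core stability requires these candidates in every window of length 2, 3 and 6, respectively. An occurrence of the third must then have the first on both sides, leaving a window of length 3 without the second.

Whether every asymmetric matching election has a sequence with all windows exactly core stable remains open.

## References

1. N. Boehmer, M. Brill, U. Schmidt-Kraepelin. Selecting matchings via multiwinner voting: how structure defeats a large candidate space. arXiv:2102.07441. Journal version: Proportional representation in matching markets: selecting multiple matchings under dichotomous preferences. *Social Choice and Welfare* 64 (2025), 179–220.
2. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
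3. M. Brill, P. Gölz, D. Peters, U. Schmidt-Kraepelin, K. Wilker. Approval-based apportionment. *Mathematical Programming* 203 (2024).
4. P. Becker, M. Greger, D. Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912.
5. A. Frank, K. Murota. Decreasing minimization on M-convex sets (two parts). *Mathematical Programming* 195 (2022).
6. M. Mendoza-Cadena, A. Merino, M. A. Nielsen, K. Schewior. Combinatorial perpetual scheduling: existence and computation of low-height schedules. arXiv:2602.11826.
7. S. Arndt, B. Moseley, K. Pruhs. An efficient algorithm for matroid cups. arXiv:2611.26602.
8. S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Mathematics of Operations Research* 5 (1980).
9. A. Bogomolnaia, H. Moulin. Random matching under dichotomous preferences. *Econometrica* 72 (2004).
10. E. Lim, T. Y. Neoh, N. Teh. Fairness in repeated matching: a maximin perspective. arXiv:2510.04624.
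11. J. van den Heuvel, S. Thomassé. Cyclic orderings and cyclic arboricity of matroids. *Journal of Combinatorial Theory, Series B* 102 (2012), 638–646.
12. A. S. Kelso, V. P. Crawford. Job matching, coalition formation, and gross substitutes. *Econometrica* 50 (1982).
13. M. Morse, G. A. Hedlund. Symbolic dynamics II: Sturmian trajectories. *American Journal of Mathematics* 62 (1940).
14. G. Gallo, M. D. Grigoriadis, R. E. Tarjan. A fast parametric maximum flow algorithm and applications. *SIAM Journal on Computing* 18 (1989).
15. J. Li, Y. Liu, L. Huang, P. Tang. Egalitarian pairwise kidney exchange: fast algorithms via linear programming and parametric flow. *AAMAS* 2014.
16. R. McNaughton. Scheduling with deadlines and loss functions. *Management Science* 6 (1959).
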